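\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\Fin}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\5}{\mathbf{5}}
\newcommand{\ISP}{\mathbf{ISP}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\begin{document}
\title[Cube terms from dualizability: a short proof]
  {A short proof that dualizable algebras omitting types $\1$ and $\5$ have a
  cube term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dualizable algebra in a congruence distributive variety must have a near
unanimity term. Moore found the counterpart of this fact for cube terms: a
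finite algebra that has no cube term, and whose variety omits tame congruence
types $\1$ and $\5$, is inherently non-dualizable. We give a short proof of
Moore's theorem. It works directly from the definition of dualizability, and
uses only a Hobby--McKenzie term and Ramsey's theorem for triangles. Cube term
blockers, minimal subalgebras, and weak near unanimity terms are not needed.
\end{abstract}

\maketitle

\section{Introduction}
Call $t(x_1,\ldots,x_k)$ a \emph{cube term} for a variety $\V$ if each of its
$k$ positions is occupied by $y$ in some identity $t(u_1,\ldots,u_k)\approx x$
of $\V$ with $u_1,\ldots,u_k\in\{x,y\}$. An algebra $\A$ has a cube term when
$\V(\A)$ does. These terms are a common generalization of Maltsev and near
unanimity terms, and they force congruence modularity~\cite{BIMMVW}.

Finite algebras with a near unanimity term are dualizable~\cite{DW}, and by
Davey, Heindorf, and McKenzie~\cite{DHM} they are the only dualizable algebras
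in congruence distributive varieties. Moore~\cite{Moore} extended the second
statement to cube terms. He showed that if $\A$ is finite, has no cube term,
and generates a variety omitting types $\1$ and $\5$, then $\A$ is inherently
non-dualizable. This covers all finite algebras without a cube term in
congruence modular varieties. In the other direction, Kearnes and
Szendrei~\cite{KS} obtain dualizability from a cube term together with a
condition on centralizers.

Moore's argument, the only earlier proof that we know of, applies the
non-dualizability criterion of Davey, Idziak, Lampe, and McNulty~\cite{DILM} to
an algebra generated by tuples that differ from a fixed tuple in one
coordinate. Most of the work goes into building tuples that differ from it in
two or three coordinates, while keeping track of their congruence classes. This
is done with a cube term blocker~\cite{MMM} on a minimal subalgebra of the
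idempotent reduct, and with a weak near unanimity term~\cite{MM}. Terms of
Kearnes and Kiss~\cite{KK} are then used to merge two congruence classes.

In this paper we avoid that construction. We take as generators \emph{all}
tuples that differ from a constant tuple in a finite nonempty set of
coordinates, and we let Ramsey's theorem find the congruent generators that we
need. Two ideas are retained from earlier work. One is the ghost element method
(see~\cite{CD,DILM}), with essentially the same ghost as in~\cite{Moore}. The
other is that a congruence class containing three corners of a rectangle also
contains the fourth. An instance of this is the second claim in Moore's proof,
and it belongs to the theory of rectangulation developed in~\cite{KK}; we
derive the version we need from a single Hobby--McKenzie term.
Section~\ref{sec:dualities} recalls what it means to be dualizable,
Section~\ref{sec:tools} records our two tools, and Section~\ref{sec:theorem}
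contains the proof.

\section{Natural Dualities}\label{sec:dualities}
We follow Clark and Davey~\cite{CD}. Let $\m{M}$ be a finite algebra. An
\emph{alter ego} of $\m{M}$ consists of the discrete space $M$ with a set of
finitary relations, operations, and partial operations, where the relations and
the graphs of the (partial) operations are subuniverses of finite powers of
$\m{M}$. For $\m{C}\in\ISP(\m{M})$, the set $\Hom(\m{C},\m{M})\subseteq M^C$
inherits the product topology and the pointwise structure. Each $c\in C$
determines a map $h\mapsto h(c)$ from $\Hom(\m{C},\m{M})$ to $M$, called an
\emph{evaluation}.

The algebra $\m{M}$ is \emph{dualizable} if it has an alter ego such that, for
all $\m{C}\in\ISP(\m{M})$, every continuous structure preserving map
$\Hom(\m{C},\m{M})\to M$ is an evaluation. A finite algebra $\A$ is
\emph{inherently non-dualizable} if it lies in $\ISP(\m{M})$ for no dualizable
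finite algebra $\m{M}$. We use dualizability only through the following
standard observation.

\begin{lem}\label{lem:evaluation}
Let $\m{M}$ be dualizable and let $\m{C}\in\ISP(\m{M})$. If
$\Phi:\Hom(\m{C},\m{M})\to M$ is continuous and agrees on each finite set with
some evaluation, then $\Phi$ is an evaluation.
\end{lem}
\begin{proof}
Let $R$ be a relation of a dualizing alter ego, or the graph of one of its
(partial) operations. If $(h_1,\ldots,h_k)$ lies in $R$ pointwise, then for a
suitable $c\in C$ we have
$(\Phi(h_1),\ldots,\Phi(h_k))=(h_1(c),\ldots,h_k(c))\in R$. Hence $\Phi$
preserves the structure.
\end{proof}

\section{Tools}\label{sec:tools}
The first tool is Hobby and McKenzie's translation of the hypothesis on types
into identities. We write $[n]=\{1,\ldots,n\}$.

\begin{thm}[\cite{HM}, Lemma 9.5 and Theorem 9.8]\label{thm:HM}
A locally finite variety $\V$ omits types $\1$ and $\5$ if and only if it has
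an idempotent term $f(x_1,\ldots,x_n)$ with the following property. For every
nonempty $K\subseteq[n]$ there are $u,v\in\{x,y\}^n$ such that
\begin{enumerate}
  \item $\V\models f(u_1,\ldots,u_n)\approx f(v_1,\ldots,v_n)$, and
  \item $u_i=x$ for all $i\in K$, while $v_i=y$ for some $i\in K$.
\end{enumerate}
\end{thm}

Such an $f$ is called a \emph{Hobby--McKenzie term}. The condition is often
stated with arbitrary variables $u_i,v_i$ and the requirement
$\{u_i\mid i\in K\}\neq\{v_i\mid i\in K\}$. To pass to the form above, pick a
variable lying in just one of these sets, say the second, and rename it $y$ and
all other variables $x$.

The second tool is the easiest case of the finite unions theorem, proved in the
same way as Schur's theorem. Let $\Fin$ be the set of finite nonempty subsets
of $\omega$. Given a function $\chi$ with domain $\Fin$, we call $(P,Q)$ a
\emph{$\chi$-pair} if $P,Q\in\Fin$ are disjoint and
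\[
  \chi(P)=\chi(Q)=\chi(P\cup Q).
\]

\begin{lem}\label{lem:ramsey}
If $\chi$ has finite range and $I\subseteq\omega$ is finite, then there is a
$\chi$-pair $(P,Q)$ with $P$ and $Q$ disjoint from $I$.
\end{lem}
\begin{proof}
For integers $i<j$ in $\omega$ larger than every element of $I$, give the edge
$\{i,j\}$ the color $\chi([i,j))$. By Ramsey's theorem~\cite{Ramsey}, an
infinite complete graph whose edges have finitely many colors contains a
monochromatic triangle, say $i<j<k$. Take $P=[i,j)$ and $Q=[j,k)$.
\end{proof}

\section{The Theorem}\label{sec:theorem}
\begin{thm}[Moore~\cite{Moore}]\label{thm:main}
Suppose that $\A$ is a finite algebra without a cube term and that $\V(\A)$
omits types $\1$ and $\5$. Then $\A$ is inherently non-dualizable.
\end{thm}
\begin{proof}
Suppose that $\A\in\ISP(\m{M})$ for some dualizable finite algebra $\m{M}$. We
will find a cube term for $\A$. Let $\m{F}$ be the free algebra of $\V(\A)$ on
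$\{x,y\}$, and for $S\in\Fin$ define $\alpha_S\in F^\omega$ by
\[
  \alpha_S(j)=\begin{cases}
    y & \text{if } j\in S,\\
    x & \text{otherwise.}
  \end{cases}
\]
Let $\m{C}\leq\m{F}^\omega$ be generated by $\{\alpha_S\mid S\in\Fin\}$. Both
$\m{F}$ and $\m{C}$ belong to $\ISP(\A)\subseteq\ISP(\m{M})$. For
$h\in\Hom(\m{C},\m{M})$ we abbreviate $h(\alpha_S)$ to $h(S)$, so that $h$
colors $\Fin$ with finitely many colors and we may speak of $h$-pairs. Fix such
an $h$ for the next two claims.

\begin{claim}\label{claim:corner}
If $S,P,Q\in\Fin$ are pairwise disjoint and
\[
  h(S\cup P)=h(S\cup Q)=h(S\cup P\cup Q)=m,
\]
then $h(S)=m$.
\end{claim}
\begin{claimproof}
Let $f(x_1,\ldots,x_n)$ be a Hobby--McKenzie term for $\V(\A)$. For
$K\subseteq[n]$, let $m_K\in M$ be the value of $f$ with $h(S)$ in the
positions belonging to $K$ and $m$ in the others. Since $f$ is idempotent on
$h(\m{C})\in\V(\A)$, we have $m_{[n]}=h(S)$ and $m_\emptyset=m$. It therefore
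suffices to find, for each nonempty $K$, a proper subset $K'$ of $K$ with
$m_K=m_{K'}$.

Take $u,v$ for $K$ as in Theorem~\ref{thm:HM}. For $w\in\{u,v\}$ and $i\in[n]$,
choose a generator $\beta^w_i$ according to the table
\[
  \begin{array}{c|cc}
              & w_i=x            & w_i=y                  \\ \hline
    i\in K    & \alpha_S         & \alpha_{S\cup P}       \\
    i\notin K & \alpha_{S\cup Q} & \alpha_{S\cup P\cup Q}
  \end{array}
\]
At coordinates outside $P$ the tuples $\beta^u_i$ and $\beta^v_i$ agree, and at
coordinates in $P$ they take the values $u_i$ and $v_i$. The identity
$f(u)\approx f(v)$ thus gives
\[
  f(\beta^u_1,\ldots,\beta^u_n)=f(\beta^v_1,\ldots,\beta^v_n).
\]
Now apply $h$, which sends every entry of the table other than $\alpha_S$ to
$m$. The left side becomes $m_K$ and the right side becomes $m_{K'}$, where
$K'=\{i\in K\mid v_i=x\}\subsetneq K$.
\end{claimproof}

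\begin{claim}\label{claim:unique}
If $(P,Q)$ and $(P',Q')$ are $h$-pairs, then $h(P)=h(P')$.
\end{claim}
\begin{claimproof}
Put $I=P\cup Q\cup P'\cup Q'$. Lemma~\ref{lem:ramsey}, applied to the coloring
$X\mapsto(h(S\cup X))_{S\subseteq I}$, gives $T,U\in\Fin$, disjoint from each
other and from $I$, with
\[
  h(S\cup T)=h(S\cup U)=h(S\cup T\cup U)
  \qquad\text{for all } S\subseteq I.
\]
By Claim~\ref{claim:corner}, $h(S\cup T)=h(S)$ for all nonempty $S\subseteq I$.
Taking $S$ to be $P$, $Q$, and $P\cup Q$, we get
\[
  h(T\cup P)=h(T\cup Q)=h(T\cup P\cup Q)=h(P).
\]
Claim~\ref{claim:corner}, now with $T$ in the role of $S$, yields $h(T)=h(P)$.
The same reasoning for $(P',Q')$, with the same $T$, yields $h(T)=h(P')$.
\end{claimproof}

By Lemma~\ref{lem:ramsey} and Claim~\ref{claim:unique}, we may define
$\Phi:\Hom(\m{C},\m{M})\to M$ by
\[
  \Phi(h)=h(P),\qquad\text{where $(P,Q)$ is any $h$-pair.}
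\]
This map is continuous: if $(P,Q)$ is an $h$-pair, then $\Phi$ is constant on
the open set of homomorphisms that agree with $h$ at $\alpha_P$, $\alpha_Q$,
and $\alpha_{P\cup Q}$. Given $h_1,\ldots,h_k$, Lemma~\ref{lem:ramsey} for the
coloring $X\mapsto(h_1(X),\ldots,h_k(X))$ provides one $(P,Q)$ that is an
$h_i$-pair for every $i$, so $\Phi$ agrees on $\{h_1,\ldots,h_k\}$ with
evaluation at $\alpha_P$. By Lemma~\ref{lem:evaluation}, $\Phi$ is evaluation
at some $\gamma\in C$.

Let $j\in\omega$ and $g\in\Hom(\m{F},\m{M})$, and put $h=g\circ\pi_j$, where
$\pi_j:\m{C}\to\m{F}$ is the $j$-th projection. Choosing an $h$-pair $(P,Q)$
with $j\notin P$, we find that
\[
  g(\gamma(j))=h(\gamma)=\Phi(h)=h(\alpha_P)=g(x).
\]
Homomorphisms into $\m{M}$ separate the points of $\m{F}$, so $\gamma(j)=x$ for
every $j$.

Finally, write $\gamma=t(\alpha_{S_1},\ldots,\alpha_{S_k})$ for a term $t$ and
sets $S_1,\ldots,S_k\in\Fin$. Given $i\in[k]$, pick $j\in S_i$. In the free
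algebra $\m{F}$ we have
\[
  t(\alpha_{S_1}(j),\ldots,\alpha_{S_k}(j))=x,
\]
and this is an identity of $\V(\A)$ in $x$ and $y$ with $y$ in position $i$.
Hence $t$ is a cube term, contrary to hypothesis.
\end{proof}

\begin{cor}[Moore~\cite{Moore}]
Every dualizable finite algebra whose variety omits types $\1$ and $\5$ has a
cube term.
\end{cor}

\end{document}
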